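\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\C}{\mathbb C}
\newcommand*{\G}{\mathbb G}
\newcommand*{\DuG}{\widehat{\mathbb G}}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\K}{\mathbb K}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\U}{\mathcal U}
\newcommand*{\W}{\mathrm W}
\newcommand*{\DuW}{\widehat{\mathrm W}}
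\newcommand*{\R}{\mathrm R}
\newcommand*{\Id}{\mathrm{id}}
\newcommand*{\YD}{\mathcal{YD}(\G)}
\newcommand*{\Cstcat}{\mathfrak{C^*alg}(\G)}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Semidirect products of braided $\Cst$-bialgebras]{A short proof of the
semidirect product theorem for braided $\Cst$-bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Meyer, Roy and Woronowicz that a
bisimplifiable braided $\Cst$-bialgebra has a bisimplifiable semidirect
product. The new comultiplication is the braided one conjugated by a single
copy of the multiplicative unitary, and braided coassociativity turns into
the identity for a coaction. The same conjugation yields the monoidal
structure on the coactions of a quasitriangular $\Cst$-quantum group.
\end{abstract}

\maketitle

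\section{Introduction}

Let $\G=(A,\Delta_A)$ be a $\Cst$-quantum group, generated by a manageable
multiplicative unitary $\W$ on a Hilbert space $\Hils$, and let $B$ be a
$\G$-Yetter--Drinfeld $\Cst$-algebra. A braided comultiplication $\Delta_B$
on $B$ takes values in the twisted tensor product $B\boxtimes B$
of~\cite{MRW1}. The main result of Meyer, Roy and Woronowicz in~\cite{MRW2}
turns $\Delta_B$ into an ordinary comultiplication $\Delta_C$ on
$C=A\boxtimes B$. Coassociativity and the Podle\'s conditions pass from
$\Delta_B$ to $\Delta_C$, and either map is injective if the other is. This
is the $\Cst$-algebraic form of Radford's biproduct~\cite{Radford} and
Majid's bosonisation~\cite{Majid}. We reprove it in the same generality,
without Haar weights, regularity or compactness.

The route in~\cite{MRW2} begins by lifting R-matrices to universal quantum
groups. The lift gives a braiding on corepresentations, which gives a
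monoidal structure on coactions, which is then specialised to the quantum
codouble. Next, covariant representations are used to construct a morphism
$\Psi\colon A\boxtimes B\boxtimes B\to C\otimes C$. Coassociativity is
checked with two more such morphisms on fourfold twisted products.

All these steps can be avoided by a suitable choice of coordinates. Let
$\K=\K(\Hils)$. We realise $B\boxtimes B$ in $\Mult(B\otimes\K\otimes B)$,
with the Hilbert space leg in the middle, and $C$ as the reduced crossed
product in $\Mult(\K\otimes B)$. Then $\Psi$ is conjugation by $\W_{13}$,
and
\[
\Delta_C(x)=\W_{13}\,(\Id_\K\otimes\Delta_B)(x)\,\W_{13}^*.
\]
Moreover, $B\boxtimes B$ is now contained in $\Mult(B\otimes C)$, so that
$\Delta_B$ is a morphism $B\to B\otimes C$. Its braided coassociativity is
literally the coaction identity
\[
(\Delta_B\otimes\Id_C)\Delta_B=(\Id_B\otimes\Delta_C)\Delta_B,
\]
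and the coassociativity of $\Delta_C$ follows at once. For groups, this
coaction is the affine action of $G\ltimes N$ on $N$.

We use no result of~\cite{MRW2}. Apart from the basic properties of $\W$,
the proof needs only the theorem from~\cite{MRW1} that twisted tensor
products are well defined, without which the result cannot be stated. We
also reprove the other principal theorem of~\cite{MRW2}, that the coactions
of a quasitriangular quantum group form a monoidal category. Here we
reverse the order of the original argument and deduce this from the
Yetter--Drinfeld case. This uses one more known fact, the restriction of
coactions along a quantum group morphism~\cite{MRWhom}.

Several ingredients come from earlier work. For quantum groups with Haar
weights, Nest and Voigt \cite[Section~3]{NV}, building on Vaes~\cite{Vaes},
obtain the diagonal coactions and the associator by conjugating with the
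multiplicative unitary. Section~\ref{sec:YD} is their method with the legs
rearranged. Reduced crossed products are recognised as twisted tensor
products in~\cite{MRW1}. Kasprzak and So{\l}tan~\cite{KS} go in the
direction opposite to ours: they write the von Neumann algebra of a quantum
group with projection as a crossed product and find the braided
comultiplication by restricting the ordinary one. Roy~\cite{Roy} describes
bosonisations as crossed products for regular $\G$, using braided
multiplicative unitaries, and Krajczok and So{\l}tan~\cite{KrS} compare the
two descriptions for braided quantum $\mathrm{SU}(2)$. De Commer and
Krajczok~\cite{DCK} develop braided tensor products of von Neumann algebras
by means of braiding operators. Our contribution is to base the whole proof
on the two formulas displayed above.

The article is arranged as follows. Section~\ref{sec:YD} constructs the
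monoidal category of Yetter--Drinfeld $\Cst$-algebras.
Section~\ref{sec:quasi} treats quasitriangular quantum groups.
Section~\ref{sec:semidirect} proves the semidirect product theorem and does
not depend on Section~\ref{sec:quasi}. The appendix fixes notation and
states the results that we quote.

\section{Yetter--Drinfeld \texorpdfstring{$\Cst$}{C*}-algebras}
\label{sec:YD}

We regard $A$ and $\hat A$ as nondegenerate subalgebras of $\Mult(\K)$.
Coactions of $\G$ are denoted by $\beta\colon B\to B\otimes A$. A coaction
$\hat\beta\colon B\to B\otimes\hat A$ of $\DuG$ is usually written with its
legs exchanged:
\[
\lambda\defeq\sigma\circ\hat\beta\colon B\to\hat A\otimes B.
\]
We use the same letters $\beta$ and $\lambda$ for the coactions on
different algebras.

\begin{lemma}
The coaction identities for $\beta$ and $\hat\beta$ say that, for all
$b\in B$,
\begin{align}
\label{eq:beta}
\Ad\W_{23}\bigl(\beta(b)\otimes1\bigr)&=(\beta\otimes\Id)\beta(b)
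&&\text{in }\Mult(B\otimes\K\otimes\K),\\
\label{eq:lambda}
\Ad\W_{12}\bigl((\Id\otimes\lambda)\lambda(b)\bigr)&=1\otimes\lambda(b)
&&\text{in }\Mult(\K\otimes\K\otimes B).
\end{align}
\end{lemma}

\begin{proof}
The identities are $(\Id\otimes\Delta_A)\beta=(\beta\otimes\Id)\beta$ and
$(\Id\otimes\lambda)\lambda=(\sigma\hat\Delta_A\otimes\Id)\lambda$.
Substitute the formulas~\eqref{eq:implement} for $\Delta_A$ and
$\sigma\hat\Delta_A$.
\end{proof}

\begin{definition}
A \emph{Yetter--Drinfeld $\Cst$-algebra} is a $\Cst$-algebra $B$ with
continuous coactions of $\G$ and $\DuG$ such that, for all $b\in B$,
\begin{equation}
\label{eq:YD}
\Ad\W_{13}\bigl((\Id\otimes\beta)\lambda(b)\bigr)=(\lambda\otimes\Id)\beta(b)
\qquad\text{in }\Mult(\K\otimes B\otimes\K).
\end{equation}
These algebras and the morphisms equivariant for both coactions form the
category~$\YD$.
\end{definition}

Exchanging the first two legs in~\eqref{eq:YD} gives the condition in the
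form used in~\cite{MRW2}:
\begin{equation}
\label{eq:YDright}
\Ad\W_{23}\circ\sigma_{23}\circ(\beta\otimes\Id)\hat\beta
=(\hat\beta\otimes\Id)\beta.
\end{equation}

Let $B$ be a $\G$-$\Cst$-algebra and $B'$ a $\DuG$-$\Cst$-algebra. By
Appendix~\ref{sec:twisted}, their twisted tensor product for the
bicharacter $\W$ is
\begin{equation}
\label{eq:model}
\begin{gathered}
B\boxtimes B'=\iota_1(B)\cdot\iota_2(B')\subseteq\Mult(B\otimes\K\otimes B'),\\
\iota_1(b)=\beta(b)\otimes1,\qquad \iota_2(b')=1\otimes\lambda(b').
\end{gathered}
\end{equation}

We often argue by \emph{checking on the factors}. A morphism
$\varphi\colon B\boxtimes B'\to E$ is determined by $\varphi\iota_1$ and
$\varphi\iota_2$. If these two are morphisms into a nondegenerate
subalgebra $F\subseteq\Mult(E)$, then so is $\varphi$, because its image is
$\varphi\iota_1(B)\cdot\varphi\iota_2(B')$. The same applies to iterated
products. For instance, let $f$ be a $\G$-equivariant and $g$ a
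$\DuG$-equivariant morphism. Then $f\otimes\Id_\K\otimes g$ sends
$\iota_1(b)$ to $\iota_1(f(b))$ and $\iota_2(b')$ to $\iota_2(g(b'))$. So it
restricts to a morphism between the twisted tensor products, and
\begin{equation}
\label{eq:functor}
f\boxtimes g=f\otimes\Id_\K\otimes g.
\end{equation}

\begin{proposition}
\label{pro:diagonal}
Let $B$ and $B'$ be as above and let $D=B\boxtimes B'$.
\begin{enumerate}
\item If $B'$ is a Yetter--Drinfeld algebra, then
\[
\beta_D\defeq\Ad\W_{24}\circ(\Id_B\otimes\Id_\K\otimes\beta)
\]
is the unique continuous coaction of $\G$ on $D$ making $\iota_1,\iota_2$
equivariant.
\item If $B$ is a Yetter--Drinfeld algebra, then
\[
\lambda_D\defeq\Ad\W_{13}^*\circ(\lambda\otimes\Id_\K\otimes\Id_{B'})
\]
is the unique continuous coaction of $\DuG$ on $D$ making $\iota_1,\iota_2$
equivariant.
\item If both are Yetter--Drinfeld algebras, then so is
$(D,\beta_D,\lambda_D)$.
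\end{enumerate}
\end{proposition}

\begin{proof}
Equations \eqref{eq:beta} and~\eqref{eq:YD} give
$\beta_D\iota_k=(\iota_k\otimes\Id)\beta$ for $k=1$ and $k=2$,
respectively. Equations \eqref{eq:YD} and~\eqref{eq:lambda} give
$\lambda_D\iota_k=(\Id\otimes\iota_k)\lambda$ for $k=1$ and $k=2$,
respectively. Checking on the factors now shows that $\beta_D$ and
$\lambda_D$ are morphisms into $D\otimes A$ and $\hat A\otimes D$, that they
are unique, and that they inherit the coaction identities and, in case~(3),
condition~\eqref{eq:YD}. They are injective by their definition. Finally,
\begin{align*}
\beta_D(D)\cdot(1\otimes A)
&=(\iota_1\otimes\Id)\beta(B)\cdot(\iota_2(B')\otimes A)\\
&=(\iota_1(B)\otimes A)\cdot(\iota_2(B')\otimes1)=D\otimes A
\end{align*}
by the Podle\'s conditions for $B'$ and $B$. The same two steps give
$\lambda_D(D)\cdot(\hat A\otimes1)=\hat A\otimes D$.
\end{proof}

\begin{theorem}
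\label{the:monoidal}
Let $B_1$ be a $\G$-$\Cst$-algebra, $B_2$ a Yetter--Drinfeld algebra and
$B_3$ a $\DuG$-$\Cst$-algebra. The automorphism $\Ad\W_{24}$ of
$\Mult(B_1\otimes\K\otimes B_2\otimes\K\otimes B_3)$ restricts to the unique
isomorphism
\[
\Phi\colon B_1\boxtimes(B_2\boxtimes B_3)\to(B_1\boxtimes B_2)\boxtimes B_3
\]
that intertwines the embeddings of the three factors. With these
associators and the unit $\C$, the category $(\YD,\boxtimes)$ is monoidal.
\end{theorem}

\begin{proof}
By~\eqref{eq:model} and the equivariance in Proposition~\ref{pro:diagonal},
the elements $b_k\in B_k$ are embedded as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
 & B_1\boxtimes(B_2\boxtimes B_3) & (B_1\boxtimes B_2)\boxtimes B_3\\ \hline
b_1 & \beta(b_1)_{12} & \bigl((\beta\otimes\Id)\beta(b_1)\bigr)_{124}\\
b_2 & \bigl((\Id\otimes\beta)\lambda(b_2)\bigr)_{234}
    & \bigl((\lambda\otimes\Id)\beta(b_2)\bigr)_{234}\\
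b_3 & \bigl((\Id\otimes\lambda)\lambda(b_3)\bigr)_{245} & \lambda(b_3)_{45}
\end{array}
\]
The map $\Ad\W_{24}$ carries the left column to the right one: the three
rows are \eqref{eq:beta}, \eqref{eq:YD} and~\eqref{eq:lambda}. Each triple
product is the product of the images of its factors, so the first assertion
follows.

The maps $\iota_1\colon B\to B\boxtimes\C$ and
$\iota_2\colon B\to\C\boxtimes B$ are equivariant isomorphisms. It remains
to see that $\Phi$ and $f\boxtimes g$ are equivariant on $\YD$, that the
associators and unit maps are natural, and that the triangle and pentagon
axioms hold. Each of these statements compares two morphisms on an iterated
product that agree on every factor.
\end{proof}

Thus the associator, the diagonal coactions and the maps $f\boxtimes g$ are
all determined by their values on the factors. They are characterised in
the same way in~\cite{MRW2}, so the two monoidal structures coincide.

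\section{Quasitriangular quantum groups}
\label{sec:quasi}

Let $\R\in\U(\hat A\otimes\hat A)$ be an \emph{R-matrix}, that is, a
bicharacter with $\R\,\sigma(\hat\Delta_A(x))\,\R^*=\hat\Delta_A(x)$ for all
$x\in\hat A$. Let $\chi\defeq\sigma(\R^*)$. This is again a bicharacter, and
$\chi\,\sigma(\hat\Delta_A(x))\,\chi^*=\sigma(\R^*\hat\Delta_A(x)\R)
=\hat\Delta_A(x)$. Applying this to the first leg of $\W$ gives
\begin{equation}
\label{eq:RWW}
\chi_{12}\W_{13}\W_{23}=\W_{23}\W_{13}\chi_{12}.
\end{equation}
We equip each $\G$-$\Cst$-algebra $(B,\beta)$ with the coaction $\hat\beta$
induced by $\chi$ as in Theorem~\ref{the:restriction}. The following lemma
corresponds to computations in \cite[Section~5]{MRW2} and
\cite[Section~5]{MRW1}; we include its proof.

\begin{lemma}
\label{lem:R_YD}
Let $B$ and $B'$ be $\G$-$\Cst$-algebras. Then $(B,\beta,\hat\beta)$ is a
Yetter--Drinfeld algebra, and there is an isomorphism
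$B\boxtimes_\R B'\cong B\boxtimes B'$ that intertwines the embeddings of the
factors.
\end{lemma}

\begin{proof}
Apply the injective morphism $\beta\otimes\Id\otimes\Id$ to both sides
of~\eqref{eq:YDright}. By~\eqref{eq:restriction} and the coaction identity,
the results are $(\Id\otimes F)\beta$ and $(\Id\otimes F')\beta$, where
\[
F=\Ad\W_{23}\circ\sigma_{23}\circ(\Delta_A\otimes\Id)\Delta_\chi,\qquad
F'=(\Delta_\chi\otimes\Id)\Delta_A.
\]
Equation~\eqref{eq:RWW} gives
\[
(\Id\otimes F)\W=\W_{12}\W_{34}\W_{14}\chi_{13}\W_{34}^*
=\W_{12}\chi_{13}\W_{14}=(\Id\otimes F')\W.
\]
Slicing the first leg shows $F=F'$. Hence \eqref{eq:YDright} holds.

Define representations of $A$ on $\Hils\otimes\Hils$ by
$\alpha(a)=1\otimes a$ and $\alpha'(a)=\Delta_\chi(a)$. Then
$\W_{1\alpha}=\W_{14}$ and $\W_{2\alpha'}=\W_{23}\R_{42}^*$.
By~\eqref{eq:implement} and the first equation in~\eqref{eq:bichar}, we have
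$\W_{14}^*\R_{42}\W_{14}=\R_{12}\R_{42}$. Therefore,
\[
\W_{1\alpha}\W_{2\alpha'}=\W_{23}\W_{14}\R_{42}^*
=\W_{23}\R_{42}^*\W_{14}\R_{12}=\W_{2\alpha'}\W_{1\alpha}\R_{12}.
\]
So $(\alpha,\alpha')$ is an $\R$-Heisenberg pair. By
Theorem~\ref{the:twisted} and~\eqref{eq:restriction},
\[
B\boxtimes_\R B'=\beta(B)_{14}\cdot\bigl((\beta\otimes\Id)\hat\beta(B')\bigr)_{234}
\subseteq\Mult(B\otimes B'\otimes\K\otimes\K).
\]
This is the image of $\beta(B)_{13}\cdot\hat\beta(B')_{23}\cong B\boxtimes B'$
under the injective morphism $\Id_B\otimes\beta\otimes\Id_\K$, which
intertwines the embeddings.
\end{proof}

\begin{theorem}[{\cite[Section~4]{MRW2}}]
\label{the:quasi}
For $\G$-$\Cst$-algebras $B$ and $B'$, there is a unique continuous coaction
of $\G$ on $B\boxtimes_\R B'$ making the embeddings of both factors
equivariant. For three $\G$-$\Cst$-algebras, there is a unique isomorphism
\[
B_1\boxtimes_\R(B_2\boxtimes_\R B_3)\cong(B_1\boxtimes_\R B_2)\boxtimes_\R B_3
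\]
intertwining the embeddings of the factors, and it is equivariant. This
makes $(\Cstcat,\boxtimes_\R)$ a monoidal category with unit $\C$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:R_YD} and Theorem~\ref{the:restriction} identify $\Cstcat$
with a full subcategory of $\YD$ containing $\C$, and $\boxtimes_\R$ with
$\boxtimes$. Proposition~\ref{pro:diagonal} gives the coaction $\beta_D$ on
$D=B\boxtimes B'$. Since $\iota_1$ and $\iota_2$ are $\G$-equivariant, they
are equivariant for the $\DuG$-coaction induced by $\beta_D$ as well. That
coaction is therefore $\lambda_D$. So the subcategory is closed under
$\boxtimes$, and Theorem~\ref{the:monoidal} applies to it.
\end{proof}

\section{Semidirect products of braided
\texorpdfstring{$\Cst$}{C*}-bialgebras}
\label{sec:semidirect}

From now on, $\G$ is again an arbitrary $\Cst$-quantum group.

\begin{definition}[\cite{MRW2}]
A \emph{braided $\Cst$-bialgebra} over $\G$ is an object $B$ of $\YD$ with an
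arrow $\Delta_B\colon B\to B\boxtimes B$ in $\YD$ that is
\emph{coassociative}:
\begin{equation}
\label{eq:coass}
(\Delta_B\boxtimes\Id_B)\Delta_B=\Phi\circ(\Id_B\boxtimes\Delta_B)\Delta_B.
\end{equation}
It is \emph{bisimplifiable} if
\begin{equation}
\label{eq:brPodles}
\Delta_B(B)\cdot\iota_1(B)=B\boxtimes B=\Delta_B(B)\cdot\iota_2(B).
\end{equation}
If $B$ is also unital, it is a \emph{braided compact quantum group}.
\end{definition}

This is the setting of the main theorem of~\cite{MRW2}. There it is also
expressed in terms of the quantum codouble, a language that we do not need.

We give $A$ the coaction $\Delta_A$. No coaction of $\DuG$ on $A$ is used.

\begin{lemma}
\label{lem:crossed}
For any $\DuG$-$\Cst$-algebra $(D,\lambda)$, we may identify
\[
A\boxtimes D=(A\otimes1)\cdot\lambda(D)\subseteq\Mult(\K\otimes D),\qquad
\iota_A(a)=a\otimes1,\quad\iota_D=\lambda.
\]
Then $\Id_A\boxtimes f=\Id_\K\otimes f$ for any $\DuG$-equivariant
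morphism $f$.
\end{lemma}

\begin{proof}
The injective morphism $\Ad\W_{12}\circ(\Id_\K\otimes\lambda)$ sends
$a\otimes1$ to $\Delta_A(a)\otimes1$ by~\eqref{eq:implement}, and
$\lambda(d)$ to $1\otimes\lambda(d)$ by~\eqref{eq:lambda}. These are the
embeddings~\eqref{eq:model} for $A\boxtimes D$. The last assertion holds on
both factors.
\end{proof}

\begin{proposition}
\label{pro:Psi}
Let $B$ and $B'$ be Yetter--Drinfeld algebras. There is a unique morphism
$\Psi\colon A\boxtimes(B\boxtimes B')\to(A\boxtimes B)\otimes(A\boxtimes B')$
that acts on the three factors by
\begin{equation}
\label{eq:Psi}
a\mapsto(\iota_A\otimes\iota_A)\Delta_A(a),\qquad
b\mapsto(\iota_B\otimes\iota_A)\beta(b),\qquad
b'\mapsto1\otimes\iota_{B'}(b').
\end{equation}
In the picture of Lemma~\textup{\ref{lem:crossed}}, it is $\Ad\W_{13}$. In
particular, it is injective.
\end{proposition}

The formulas~\eqref{eq:Psi} are those that define $\Psi$ in~\cite{MRW2}. We
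postpone the proof until we have stated the main theorem. Parts (2) and~(3)
and the forward implication in~(1) make up the theorem in
\cite[Section~6]{MRW2}.

\begin{theorem}
\label{the:main}
Let $\Delta_B\colon B\to B\boxtimes B$ be an arrow in $\YD$. Put
$C\defeq A\boxtimes B$ and
$\Delta_C\defeq\Psi\circ(\Id_A\boxtimes\Delta_B)\colon C\to C\otimes C$.
\begin{enumerate}
\item $\Delta_B$ is coassociative if and only if $\Delta_C$ is.
\item If $\Delta_B$ satisfies~\eqref{eq:brPodles}, then
$\Delta_C(C)\cdot(C\otimes1)=C\otimes C=\Delta_C(C)\cdot(1\otimes C)$.
\item $\Delta_B$ is injective if and only if $\Delta_C$ is.
\end{enumerate}
Thus $(C,\Delta_C)$ is a bisimplifiable $\Cst$-bialgebra for every
bisimplifiable braided $\Cst$-bialgebra $(B,\Delta_B)$ over $\G$.
\end{theorem}

\begin{corollary}
The semidirect product of a compact quantum group $\G$ and a braided compact
quantum group over $\G$ is a compact quantum group.
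\end{corollary}

\begin{proof}
Here $C$ is unital, and a compact quantum group is by definition a unital
bisimplifiable $\Cst$-bialgebra~\cite{Wcompact}.
\end{proof}

\begin{example}
Let $G$ and $N$ be second countable, locally compact groups, with a
continuous right action $(n,g)\mapsto n^g$ of $G$ on $N$ by automorphisms.
Take $A=\mathrm C_0(G)$ and $B=\mathrm C_0(N)$ with $\beta(f)(n,g)=f(n^g)$
and $\lambda(f)=1\otimes f$. In the picture~\eqref{eq:model}, the
multiplication of $N$ becomes $\Delta_B(f)(n,g,n')=f(n^gn')$. We get
$C=\mathrm C_0(G\times N)$ and
\[
\Delta_C(x)(g,n,g',n')=x(gg',n^{g'}n').
\]
So $\Delta_C$ describes the group $G\ltimes N$, and $\Delta_B$ describes its
action $n\cdot(g,n')=n^gn'$ on $N$.
\end{example}

\begin{proof}[Proof of Proposition~\textup{\ref{pro:Psi}}]
Let $C=A\boxtimes B$, $C'=A\boxtimes B'$ and $D=B\boxtimes B'$. Comparing
\eqref{eq:model} with Lemma~\ref{lem:crossed}, we see that
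\begin{equation}
\label{eq:inclusion}
\iota_1(b)=(\Id_B\otimes\iota_A)\beta(b),\qquad
\iota_2(b')=1\otimes\iota_{B'}(b').
\end{equation}
Hence $D$ is a nondegenerate subalgebra of $\Mult(B\otimes C')$.

The algebra $A\boxtimes D$ lies in $\Mult(\K\otimes B\otimes\K\otimes B')$,
with $\iota_D=\lambda_D$. Let $\Psi$ be the restriction of $\Ad\W_{13}$ to
it. Equation~\eqref{eq:implement} and the definition of $\lambda_D$ say that
\begin{equation}
\label{eq:Psi2}
\Psi\iota_A=(\iota_A\otimes\iota_A)\Delta_A,\qquad
\Psi\iota_D=(\iota_B\otimes\Id_{C'})|_D.
\end{equation}
Both are morphisms into $C\otimes C'$, hence so is $\Psi$. Equations
\eqref{eq:inclusion} and~\eqref{eq:Psi2} give~\eqref{eq:Psi}, which
determines $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
Lemma~\ref{lem:crossed} and Proposition~\ref{pro:Psi} give
\begin{equation}
\label{eq:formula}
\Delta_C=\Ad\W_{13}\circ(\Id_\K\otimes\Delta_B)
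\qquad\text{on }C\subseteq\Mult(\K\otimes B).
\end{equation}
By~\eqref{eq:inclusion}, we may view $\Delta_B$ as a morphism
$B\to B\otimes C$. Let $j\defeq\iota_B\otimes\Id_C\colon B\otimes C\to
C\otimes C$. Then~\eqref{eq:Psi2} yields
\begin{equation}
\label{eq:generators}
\Delta_C\iota_A=(\iota_A\otimes\iota_A)\Delta_A,\qquad
\Delta_C\iota_B=j\Delta_B.
\end{equation}

(1) On $B\boxtimes B$, we have $\Delta_B\boxtimes\Id_B=\Delta_B\otimes\Id_C$
by~\eqref{eq:functor}, and
\[
\Phi\circ(\Id_B\boxtimes\Delta_B)
=\Ad\W_{24}\circ(\Id_B\otimes\Id_\K\otimes\Delta_B)=\Id_B\otimes\Delta_C
\]
by Theorem~\ref{the:monoidal} and~\eqref{eq:formula}. So~\eqref{eq:coass} is
the equation
\[
(\Delta_B\otimes\Id_C)\Delta_B=(\Id_B\otimes\Delta_C)\Delta_B.
\]
By~\eqref{eq:generators}, the injective morphism
$\iota_B\otimes\Id_C\otimes\Id_C$ maps its two sides to
$(\Delta_C\otimes\Id_C)\Delta_C\iota_B$ and
$(\Id_C\otimes\Delta_C)\Delta_C\iota_B$. Thus~\eqref{eq:coass} holds if and
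only if $\Delta_C$ is coassociative on the factor $B$. On the factor $A$, it
is always coassociative because $\Delta_A$ is.

(2) We drop $\iota_A$ from the notation. The Podle\'s conditions for
$\Delta_A$ and $\beta$, together with \eqref{eq:inclusion} and
$A\cdot C=C=\iota_B(B)\cdot A$, give
\begin{align*}
\Delta_A(A)\cdot(C\otimes1)&=C\otimes A=j\iota_1(B)\cdot(A\otimes A),\\
\Delta_A(A)\cdot(1\otimes C)&=A\otimes C=j\iota_2(B)\cdot(A\otimes A).
\end{align*}
Multiply both lines on the left by $j\Delta_B(B)$. Since
$\Delta_C(C)=j\Delta_B(B)\cdot\Delta_A(A)$ by~\eqref{eq:generators}, we get
\begin{align*}
\Delta_C(C)\cdot(C\otimes1)&=j\bigl(\Delta_B(B)\cdot\iota_1(B)\bigr)\cdot(A\otimes A),\\
\Delta_C(C)\cdot(1\otimes C)&=j\bigl(\Delta_B(B)\cdot\iota_2(B)\bigr)\cdot(A\otimes A).
\end{align*}
If~\eqref{eq:brPodles} holds, both right-hand sides are equal to
\[
j\iota_2(B)\cdot j\iota_1(B)\cdot(A\otimes A)
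=(1\otimes\iota_B(B))\cdot(C\otimes A)=C\otimes C.
\]

(3) If $\Delta_B$ is injective, then so is $\Delta_C$ by~\eqref{eq:formula}.
If $\Delta_C$ is injective, then so is $\Delta_C\iota_B=j\Delta_B$, and hence
so is $\Delta_B$.
\end{proof}

\begin{remark}
The paragraph opening \cite[Section~6]{MRW2} also mentions the converse
of~(2). That converse is not part of the theorem stated and proved there,
and we make no claim about it.
\end{remark}

\appendix

\section{Preliminaries}

Tensor products of $\Cst$-algebras are minimal, $\sigma$ is the flip, and
$X\cdot Y$ is the closed linear span of the products $xy$ with $x\in X$,
$y\in Y$. We write $\U(E)$ for the unitary group of the multiplier algebra
$\Mult(E)$, and $\Ad U(x)=UxU^*$. A \emph{morphism} $D\to E$ is a
nondegenerate $^*$-homomorphism $D\to\Mult(E)$; it is extended to $\Mult(D)$
without comment. Injectivity of morphisms is preserved by this extension and
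by tensor products. In particular, nondegenerate subalgebras
$F\subseteq\Mult(E)$ and $F'\subseteq\Mult(E')$ give an inclusion
$\Mult(F\otimes F')\subseteq\Mult(E\otimes E')$.

\subsection{Quantum groups and their coactions}

Let $\W$ be a manageable multiplicative unitary on $\Hils\otimes\Hils$; so
$\W_{23}\W_{12}=\W_{12}\W_{13}\W_{23}$. We need the following facts
from~\cite{Wmult,SW}. The slices $(\omega\otimes\Id)\W$ and
$(\Id\otimes\omega)\W$ by normal functionals span dense subspaces of
nondegenerate $\Cst$-subalgebras $A$ and $\hat A$ of $\mathbb B(\Hils)$,
respectively, and $\W\in\U(\hat A\otimes A)$. The formulas
\begin{equation}
\label{eq:implement}
\Delta_A(a)=\W(a\otimes1)\W^*,\qquad
\sigma\hat\Delta_A(x)=\W^*(1\otimes x)\W
\end{equation}
define coassociative morphisms $\Delta_A\colon A\to A\otimes A$ and
$\hat\Delta_A\colon\hat A\to\hat A\otimes\hat A$. They satisfy
$(\Id\otimes\Delta_A)\W=\W_{12}\W_{13}$ and
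$(\hat\Delta_A\otimes\Id)\W=\W_{23}\W_{13}$. Both are \emph{bisimplifiable},
which for $\Delta_A$ means the Podle\'s conditions
\[
\Delta_A(A)\cdot(A\otimes1)=A\otimes A=\Delta_A(A)\cdot(1\otimes A).
\]
We call $\G=(A,\Delta_A)$ a \emph{$\Cst$-quantum group}. Its dual
$\DuG=(\hat A,\hat\Delta_A)$ is generated in the same way by
$\DuW=\sigma(\W^*)$.

A \emph{continuous coaction} of $\G$ on $B$ is an injective morphism
$\beta\colon B\to B\otimes A$ with
$(\beta\otimes\Id)\beta=(\Id\otimes\Delta_A)\beta$ and the Podle\'s
condition $\beta(B)\cdot(1\otimes A)=B\otimes A$. Then $B$ is a
\emph{$\G$-$\Cst$-algebra}. A morphism $f$ is \emph{equivariant} if
$\beta f=(f\otimes\Id)\beta$. The resulting category is $\Cstcat$.

\subsection{Bicharacters}

Let $\G'=(A',\Delta_{A'})$ be a second $\Cst$-quantum group, generated by
$\W'$. A unitary $\chi\in\U(\hat A\otimes\hat A')$ is a \emph{bicharacter}
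if
\begin{equation}
\label{eq:bichar}
(\hat\Delta_A\otimes\Id)\chi=\chi_{23}\chi_{13},\qquad
(\Id\otimes\hat\Delta_{A'})\chi=\chi_{12}\chi_{13}.
\end{equation}
The next result is used only in Section~\ref{sec:quasi}.

\begin{theorem}[{\cite[Sections 5 and~6]{MRWhom}}]
\label{the:restriction}
For a bicharacter $\chi\in\U(\hat A\otimes\hat A)$, there is a unique
morphism $\Delta_\chi\colon A\to A\otimes\hat A$ with
$(\Id\otimes\Delta_\chi)\W=\W_{12}\chi_{13}$. Each $\G$-$\Cst$-algebra
$(B,\beta)$ has a unique continuous coaction $\hat\beta$ of $\DuG$ with
\begin{equation}
\label{eq:restriction}
(\beta\otimes\Id)\hat\beta=(\Id\otimes\Delta_\chi)\beta.
\end{equation}
Every $\G$-equivariant morphism is $\DuG$-equivariant for these coactions.
\end{theorem}

\subsection{Twisted tensor products}
\label{sec:twisted}

Let $\chi\in\U(\hat A\otimes\hat A')$ be a bicharacter. Representations
$\alpha$ of $A$ and $\alpha'$ of $A'$ on a Hilbert space $\mathcal L$ form a
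\emph{$\chi$-Heisenberg pair} if
\[
\W_{1\alpha}\W'_{2\alpha'}=\W'_{2\alpha'}\W_{1\alpha}\chi_{12}
\qquad\text{in }\U(\hat A\otimes\hat A'\otimes\K(\mathcal L)),
\]
where $\W_{1\alpha}=((\Id\otimes\alpha)\W)_{13}$ and
$\W'_{2\alpha'}=((\Id\otimes\alpha')\W')_{23}$.

\begin{theorem}[{\cite[Lemma~3.20 and Section~4]{MRW1}}]
\label{the:twisted}
Let $(B,\beta)$ be a $\G$-$\Cst$-algebra, $(B',\beta')$ a
$\G'$-$\Cst$-algebra and $(\alpha,\alpha')$ a $\chi$-Heisenberg pair. Put
$\iota_1(b)=((\Id\otimes\alpha)\beta(b))_{13}$ and
$\iota_2(b')=((\Id\otimes\alpha')\beta'(b'))_{23}$. Then
\[
B\boxtimes_\chi B'\defeq\iota_1(B)\cdot\iota_2(B')=\iota_2(B')\cdot\iota_1(B)
\]
is a nondegenerate $\Cst$-subalgebra of
$\Mult(B\otimes B'\otimes\K(\mathcal L))$, and $\iota_1,\iota_2$ are
morphisms into it. Up to an isomorphism intertwining $\iota_1$ and
$\iota_2$, it is independent of the Heisenberg pair and agrees with the
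product defined through covariant representations.
\end{theorem}

For $\G'=\DuG$ and $\chi=\W$, the inclusions of $A$ and $\hat A$ into
$\mathbb B(\Hils)$ form a Heisenberg pair. Indeed, the condition
$\W_{13}\DuW_{23}=\DuW_{23}\W_{13}\W_{12}$ is the pentagon equation
$\W_{32}\W_{13}=\W_{13}\W_{12}\W_{32}$. Taking this pair and exchanging the
last two legs gives~\eqref{eq:model}.

\end{document}
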